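\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\title[Triple ratios, parallel domains and critical exponents]{Triple ratios, parallel domains and critical exponents in $SL_3(\mathbb{R})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the critical exponent of a positive representation of a punctured surface group into $SL_3(\RR)$ in terms of its triple ratios alone. If no triangle of an ideal triangulation has triple ratio in $(1/\tau,\tau)$, the exponent is at most $\frac12+\big(1+\sqrt{\cosh(\frac12\log\tau)}\,\big)^{-1}$, whatever the surface and the edge invariants.

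For the ideal triangle reflection group, Lejtreger and Lema showed that the exponent tends to $\frac12$. We answer their question by proving that it is strictly decreasing on all of $[1,\infty)$, and we compute its expansion at infinity, which shows that the general bound is asymptotically sharp. We also determine exactly when their parallel domains tile the symmetric space.
\end{abstract}

\maketitle

\section*{Introduction}

A hyperbolic surface with cusps is assembled from finitely many ideal triangles. The pieces are all alike, and every complete finite-area surface built from them has critical exponent $1$. A single cusp has exponent $\frac12$.

In $SL_3(\RR)$ the pieces have a modulus. Fock and Goncharov \cite{FG07} describe a convex projective surface by one triple ratio for each triangle and two invariants for each edge. Lejtreger and Lema \cite{LL26b} recently attached to each triangle a region of the symmetric space $\XX$, its \emph{parallel domain}. They applied it to the representation $\rho_\tau$ of the ideal triangle reflection group $W_3$ that is determined by a triangle of triple ratio $\tau>0$. Their two main theorems say that the parallel domain is a fundamental domain for $\rho_\tau$, and that the critical exponent of $\rho_\tau$ tends to $\frac12$ as $\tau\to\infty$.

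In this paper, we extend both theorems to arbitrary punctured surfaces with arbitrary edge invariants, and we replace the limit by an explicit inequality with the optimal rate.

\subsection*{The setup}

Let $S$ be a closed oriented surface with a finite nonempty set of punctures removed, such that $\chi(S)<0$. Let $\Delta$ be an ideal triangulation of $S$, with lift $\widetilde\Delta$ to the universal cover. A \emph{framing} of $\rho:\pi_1(S)\to SL_3(\RR)$ is an equivariant choice of a flag at each vertex of $\widetilde\Delta$. The framed representation is \emph{positive} if its Fock--Goncharov coordinates are positive (Definition \ref{defi:positive}). This class contains the holonomies of all finite-area convex projective structures on $S$, whose peripheral elements are unipotent \cite{FG07,Mar10}.

We normalize the metric of $\XX$ as in \cite{LL26b}, so that the hyperbolic plane preserved by $SO(1,2)$ has curvature $-1$. Put $d_H(g)=\frac12\log(\|g\|\|g^{-1}\|)$. The \emph{critical exponent} $h_\XX(\rho)$ and the \emph{Hilbert critical exponent} $h_H(\rho)$ are the abscissas of convergence of
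$$\sum_\gamma e^{-s\,d_\XX(o,\rho(\gamma)o)}\qquad\text{and}\qquad\sum_\gamma e^{-s\,d_H(\rho(\gamma))}.$$
They satisfy $h_\XX\le h_H$, and they do not change on passing to a subgroup of finite index. Throughout the paper we write
$$a=a(\tau)=\sqrt{\frac{\tau^{1/2}+\tau^{-1/2}}{2}}=\sqrt{\cosh\big(\tfrac12\log\tau\big)}.$$

\subsection*{Main results}

Each triangle $T$ of $\widetilde\Delta$ has a parallel domain $\mathcal D_T$. Call a vertex of $\widetilde\Delta$ \emph{open} if a generator of its stabilizer is sent to a loxodromic element (one with three eigenvalues of distinct moduli) whose attracting or repelling flag is the flag of the vertex.

\begin{thmintro}[Theorem \ref{thm:tiling}]\label{intro:tiling}
The parallel domains of a positive framed representation are pairwise disjoint. Their closures cover $\XX$ if and only if no vertex is open, and in that case they form a locally finite tiling.
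\end{thmintro}

In particular, the holonomy of every finite-area convex projective structure on $S$ has a fundamental domain in $\XX$ made of $2|\chi(S)|$ parallel domains. The group $W_3$ acts simply transitively on the triangles of the Farey tessellation, so \cite[Theorem 1]{LL26b} is a special case.

Our central result is the following inequality.

\begin{thmintro}[Theorem \ref{thm:bound}]\label{intro:bound}
Let $\tau\ge1$, and let $\rho$ be a positive framed representation such that every triangle of $\Delta$ has triple ratio at least $\tau$ or at most $1/\tau$. Then
$$h_\XX(\rho)\le h_H(\rho)\le\frac12+\frac1{1+a(\tau)}<\frac12+\sqrt2\,\tau^{-1/4}.$$
\end{thmintro}

The bound does not involve the topology of $S$, the edge invariants or the peripheral holonomy. At $\tau=1$ it is the known bound $h_H\le 1$, which is attained by Fuchsian lattices. A cusp forces $h_\XX\ge\frac12$. Hence both exponents tend to $\frac12$ along any sequence of punctured finite-area convex projective surfaces whose triple ratios all diverge uniformly, even if the topology varies.

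For the reflection group we can say more. Lejtreger and Lema ask whether $h_\XX(\rho_\tau)$ is strictly decreasing on some interval $[\tau_0,\infty)$. It is, and one can take $\tau_0=1$. This is the smallest possible value, since $\rho_\tau$ and $\rho_{1/\tau}$ have the same exponent.

\begin{thmintro}[Theorem \ref{thm:reflection}]\label{intro:reflection}
The exponents $h_\XX(\rho_\tau)$ and $h_H(\rho_\tau)$ are equal. Their common value $h(\tau)$ is strictly decreasing on $[1,\infty)$, and as $\tau\to\infty$,
$$h(\tau)=\frac12+\frac1{a+2\log a+O(1)}=\frac12+\sqrt2\,\tau^{-1/4}-\tau^{-1/2}\log\tau+O(\tau^{-1/2}).$$
\end{thmintro}

It follows that neither the power $\tau^{-1/4}$ nor the constant $\sqrt2$ in Theorem \ref{intro:bound} can be improved, on any surface $S$ (Corollary \ref{coro:sharp}). Theorems \ref{intro:bound} and \ref{intro:reflection} determine the best possible universal bound up to an error $O(\tau^{-1/2}\log\tau)$. We have not determined its exact value for $\tau>1$.

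\smallskip
\textbf{Question:} Does $h_H(\rho)\le h(\tau)$ hold under the hypothesis of Theorem \ref{intro:bound}?
\smallskip

The difficulty in Theorem \ref{intro:bound} is that the edge invariants are unbounded, so that a short geodesic may cross arbitrarily many triangles. We first compare $\rho$ with a random product of $2\times2$ matrices, in which the triple ratio survives only as the law of one random entry. We then show, by an argument in Hilbert space, that setting all shears of the random product to zero costs at most a factor $2$ in its Poincar\'e series. The remaining series is bounded by an explicit supersolution.

\subsection*{Related work}

The closest work is \cite{LL26b}. The limit $\frac12$ proved there had been predicted numerically by DeBrito, Nguyen and O'Gara \cite{DNO21}. The bound $h_H\le1$ is due to Crampon \cite{Cra09} for closed surfaces, and follows from Tholozan's work \cite{Tho17} in general. On a fixed closed surface, Nie \cite{Nie15} and Zhang \cite{Zha15} found degenerations along which the entropy tends to zero. Degenerations of pairs of pants with fixed triple ratios are studied in \cite{LL26a}. An extension of parallel domains to the compact case is announced in \cite{LL26b}, and we do not treat closed surfaces here.

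Several of our tools have earlier sources. Products of nonnegative matrices are log-convex in the logarithms of their entries, as Kingman observed \cite{Kin61}. Gupta \cite{Gup26} used this to prove that Hilbert lengths are convex in Fock--Goncharov and Bonahon--Dreyer coordinates, and deduced domination results. Lemma \ref{lemma:mean} and the convexity in Lemma \ref{lemma:gain} are instances of the same idea. Spaces of Laplace transforms on which the transfer operators of the Farey map are self-adjoint appear in \cite{Iso02,BGI08}. Our use of such a space is in the spirit of reflection positivity \cite{FILS78}. The Poincar\'e series weighted by the number of cusp excursions, which we use in Section \ref{subsec:monotone}, comes from \cite[Section 5.3]{LL26b}. The equality $h_\XX=h_H$ can also be deduced from Quint's concavity theorem \cite{Qui02}; we include a direct proof. Soares \cite{Soa20} obtained an expansion analogous to that of Theorem \ref{intro:reflection} for Hecke triangle groups.

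\subsection*{Organization of the paper}

Section \ref{sec:matrices} describes a positive representation by nonnegative matrices. Section \ref{sec:tiling} proves Theorem \ref{intro:tiling} and is not used afterwards. Section \ref{sec:bound} proves Theorem \ref{intro:bound}. Section \ref{sec:reflection} treats the reflection group and the sharpness of the bound.

\section{Positive representations and their matrices}\label{sec:matrices}

In this section we recall the monodromy matrices of Fock and Goncharov \cite{FG07}. We derive them in a normalization suited to our estimates.

\subsection{Lengths}

The space $\XX$ consists of the unimodular inner products on $\RR^3$. We let $o$ be the standard one and $\|\cdot\|$ its operator norm. If $x=\log\|g\|$ and $y=\log\|g^{-1}\|$, then $d_\XX(o,go)^2=x^2-xy+y^2$. Therefore
\begin{equation}\label{eq:lengths}
d_H(g)\le d_\XX(o,go)\le\log\max\{\|g\|,\|g^{-1}\|\}.
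\end{equation}

\subsection{Crossings and adapted bases}

We write a flag as $([v],[\alpha])$, where $v$ is a vector and $\alpha$ is a functional with $\alpha(v)=0$. The triple ratio of three pairwise transverse flags is
$$\frac{\alpha_1(v_2)\alpha_2(v_3)\alpha_3(v_1)}{\alpha_1(v_3)\alpha_2(v_1)\alpha_3(v_2)}.$$
Two triples with the same positive triple ratio differ by a unique element of $SL_3(\RR)$ (see \cite[Section 3.1]{LL26b}). For $m>0$ put $r=\sqrt{m+1/m}$ and
$$F_+=([e_1],[e_3^*]),\quad F_-=([e_3],[e_1^*]),\quad F(m)=([m:r:1],[1:-r:1/m]).$$
The triple $(F_+,F_-,F(m))$ has triple ratio $m^2$, and $r=\sqrt2\,a(m^2)$.

A \emph{crossing} $c$ is an edge of $\widetilde\Delta$ with a transverse orientation, and $-c$ denotes the opposite crossing. A framing gives $c$ a left flag and a right flag, at the ends of the edge. It also gives a flag ahead and a flag behind, at the remaining vertices of the two adjacent triangles. We leave the triangle ahead of $c$ by the crossing $cL$ if we keep the left vertex, and by $cR$ if we keep the right vertex. The maps $c\mapsto cL$ and $c\mapsto cR$ are $\pi_1(S)$-equivariant bijections. This defines $cw$ for every word $w$ in the letters $L,R$.

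\begin{defi}\label{defi:positive}
A framed representation is \emph{positive} if the following conditions hold.
\begin{enumerate}
\item The flags of each triangle are pairwise transverse and have positive triple ratio.
\item For each crossing, take coordinates in which the left and right flags are $F_+$ and $F_-$. Let $[v]$ and $[v']$ be the points of the flags ahead and behind. Then the \emph{edge invariants} $-v_1v_2'/(v_2v_1')$ and $-v_2v_3'/(v_3v_2')$ are positive.
\end{enumerate}
\end{defi}

The second condition says that if one of the two points has signs $(+,+,+)$, then the other has signs $(+,-,+)$.

Given a positive framed representation and a crossing $c$, there are unique $m(c)>0$ and $g_c\in SL_3(\RR)$ such that $g_c$ sends $F_+,F_-,F(m(c))$ to the left flag, the right flag and the flag ahead. We regard $g_c$ as a basis. Note that $g_{\gamma c}=\rho(\gamma)g_c$. Put
$$U_m=\begin{pmatrix}1&r&m\\0&1&r\\0&0&1\end{pmatrix},\qquad V_m=\begin{pmatrix}1&0&0\\r/m&1&0\\1/m&mr&1\end{pmatrix}.$$

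\begin{lemma}\label{lemma:monodromy}
There are positive diagonal matrices $D_{c,L},D_{c,R}$ such that
$$g_{cL}=g_cU_{m(c)}D_{c,L},\qquad g_{cR}=g_cV_{m(c)}D_{c,R}.$$
Moreover, there is a positive $\pi_1(S)$-invariant function $z$ on crossings such that, for $X\in\{L,R\}$, the matrix $D_{c,X}=\diag(d_1,d_2,d_3)$ satisfies $d_1/d_3=z(cX)^4$.
\end{lemma}

\begin{proof}
Let $m=m(c)$. The matrix $U_m$ sends $(F_+,F_-)$ to $(F_+,F(m))$, and $V_m$ sends it to $(F(m),F_-)$. So the formulas hold with diagonal matrices of determinant one. In the bases $g_cU_m$ and $g_cV_m$, the flags behind $cL$ and $cR$ are respectively
\begin{equation}\label{eq:behind}
\begin{aligned}
U_m^{-1}F_-&=([1/m:-r:1],[1:r:m]),\\
V_m^{-1}F_+&=([1:-r/m:m],[1/m:mr:1]).
\end{aligned}
\end{equation}
Both points have signs $(+,-,+)$. Hence the points ahead have signs $(+,+,+)$, and the diagonal matrices are positive.

Both flags $([v],[\alpha])$ in \eqref{eq:behind} satisfy $v_3\alpha_1/(v_1\alpha_3)=1$. In the basis $g_{cX}$ this quantity becomes $(d_1/d_3)^2$. Thus $d_1/d_3$ is determined by the crossing $cX$ alone.
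\end{proof}

\subsection{Geometric means}

For $g\in SL_3(\RR)$, let $g^*$ be the matrix of $\Lambda^2g$ in the basis $e_1\wedge e_2,e_1\wedge e_3,e_2\wedge e_3$. Then $(gh)^*=g^*h^*$ and $\|g^*\|=\|g^{-1}\|$. If $g$ and $g^*$ have nonnegative entries, let $\widehat g$ be the matrix with entries $\sqrt{g_{ij}g^*_{ij}}$. Put
$$A_L(a)=\begin{pmatrix}1&\sqrt2a&1\\0&1&\sqrt2a\\0&0&1\end{pmatrix},\qquad A_R(a)=A_L(a)^T,\qquad\omega=\begin{pmatrix}1\\\sqrt2\\1\end{pmatrix}.$$
One checks that $U_m^*=U_{1/m}$ and $V_m^*=V_{1/m}$, so that
\begin{equation}\label{eq:hats}
\widehat U_m=A_L(a(m^2)),\quad\widehat V_m=A_R(a(m^2)),\quad\widehat D_{c,X}=\diag\big(z(cX)^2,1,z(cX)^{-2}\big).
\end{equation}

\begin{lemma}\label{lemma:mean}
Let $g=g_1\cdots g_n$, where all $g_i$ and $g_i^*$ have nonnegative entries. Then
$$\omega^T\widehat g_1\cdots\widehat g_n\,\omega\le\sqrt{(\omega^Tg\,\omega)(\omega^Tg^*\omega)}\le4e^{d_H(g)}.$$
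\end{lemma}

\begin{proof}
Expand the products as sums over sequences of indices and apply the Cauchy--Schwarz inequality. The second inequality holds because $\|\omega\|^2=4$.
\end{proof}

\section{Tilings by parallel domains}\label{sec:tiling}

In this section we fix a positive framed representation. We describe its walls as level sets of angle functions, and deduce the following theorem from the spherical triangle inequality.

\begin{thm}\label{thm:tiling}
For distinct triangles $T,T'$, the set $\overline{\mathcal D_T}\cap\overline{\mathcal D_{T'}}$ is the wall of the common edge if $T$ and $T'$ are adjacent, and is empty otherwise. The sets $\overline{\mathcal D_T}$ cover $\XX$ if and only if no vertex is open. In that case they form a locally finite family.
\end{thm}

\subsection{Walls and angles}

We recall the definitions from \cite[Sections 2.4, 2.5 and 3.2]{LL26b}. Let $g_1,g_2,g_3$ be the columns of $g_c$. The \emph{wall} $\mathcal W_c$ is the union, over $t>0$, of the parallel sets
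$$\{q\in\XX:\ g_3+tg_1\text{ is $q$-orthogonal to }g_2\text{ and to }g_3-tg_1\}.$$
The complement of the three walls of a triangle $T$ has four components. The parallel domain $\mathcal D_T$ is the one whose boundary is the union of the three walls. Define
$$\theta_c(q)=\angle_q(g_1,g_2)+\angle_q(g_2,g_3)\in(0,2\pi).$$

\begin{lemma}\label{lemma:angles}
We have $\mathcal W_c=\{\theta_c=\pi\}$, $\ \theta_{-c}=2\pi-\theta_c$ and $\ \theta_{cL}+\theta_{cR}<\theta_c$.
\end{lemma}

\begin{proof}
The vectors $g_3\pm tg_1$ are $q$-orthogonal exactly when $t=\|g_3\|_q/\|g_1\|_q$. For this $t$, orthogonality to $g_2$ means $\cos\angle_q(g_1,g_2)+\cos\angle_q(g_2,g_3)=0$. This is the first claim. By positivity, the columns of $g_{-c}$ are positive multiples of $g_3,-g_2,g_1$ up to a common sign. This gives the second claim.

For the third, use coordinates in the basis $g_c$. Put $x=re_1+e_2$, $y=e_2+mre_3$ and $p=\frac mrx+\frac1{mr}y$. The columns of $U_m$ are $e_1,x,p$, and those of $V_m$ are $p/m,y,e_3$. Hence
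\begin{align*}
\theta_{cL}+\theta_{cR}&=\angle(e_1,x)+\angle(x,y)+\angle(y,e_3)\\
&<\angle(e_1,x)+\angle(x,e_2)+\angle(e_2,y)+\angle(y,e_3)=\theta_c.\qedhere
\end{align*}
\end{proof}

Let $c_1,c_2,c_3$ be the crossings that leave $T$. By the lemma, $\theta_{c_1}+\theta_{c_2}+\theta_{c_3}<2\pi$, so the three sets $\{\theta_{c_i}\ge\pi\}$ are disjoint. Each set $\{\theta_{c_i}>\pi\}$ is a nonempty union of components of the complement of the walls, and its closure meets only one wall. Consequently
\begin{equation}\label{eq:domain}
\mathcal D_T=\{\theta_{c_1},\theta_{c_2},\theta_{c_3}<\pi\},\qquad\overline{\mathcal D_T}=\{\theta_{c_1},\theta_{c_2},\theta_{c_3}\le\pi\}.
\end{equation}

A \emph{ray} is a sequence of crossings with $c_{n+1}\in\{c_nL,c_nR\}$. Along a ray, $\theta_{c_n}(q)$ decreases.

\begin{lemma}\label{lemma:rays}
If no vertex is open, then $\lim\theta_{c_n}(q)<\pi$ for every ray and every $q\in\XX$. If some vertex is open, then $\lim\theta_{c_n}(q)>\pi$ for some ray and some $q$.
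\end{lemma}

\begin{proof}
By Lemma \ref{lemma:monodromy}, the cones spanned by the columns of $g_{c_n}$ are nested. Suppose first that $LR$ occurs infinitely often in the ray. Each occurrence contributes to $g_{c_n}$ a factor with strictly positive entries, taken from a finite set. Such a factor is a strict contraction, with bounded image, of the Hilbert metric on the positive cone, and the other factors do not expand this metric \cite{Bir57}. So the cones shrink to a half-line and $\theta_{c_n}(q)\to0$.

Otherwise the ray eventually turns around one vertex. We may assume that it turns left, since reversing the order of the basis vectors reduces the other case to this one. After discarding initial terms, $c_{jk}=\gamma^jc_0$ for some $k\geq1$ and a generator $\gamma$ of the stabilizer of the vertex. Then $g_{c_{jk}}=g_{c_0}A^j$, where $A=g_{c_0}^{-1}\rho(\gamma)g_{c_0}$ is upper triangular, with positive entries on and above its diagonal $(d_1,d_2,d_3)$.

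The eigenvalues of $A$ are positive, so $A^je_i/\|A^je_i\|$ converges to a nonnegative eigenvector $f_i$. Its eigenvalue is the growth rate of $\|A^je_i\|$, which is $\max\{d_1,\dots,d_i\}$. If the last nonzero coordinate of a nonnegative eigenvector has index $l$, the eigenvalue equation shows that its eigenvalue is $d_l$ and that $d_l>d_i$ for all $i<l$. Hence a nonnegative unit eigenvector is determined by its eigenvalue.

Unless $d_1<d_2<d_3$, we conclude that $f_2\in\{f_1,f_3\}$, and so
$$\lim\theta_{c_n}(q)=\angle_q(g_{c_0}f_1,g_{c_0}f_3)<\pi.$$
If $d_1<d_2<d_3$, the $f_i$ form a basis, and we can choose $q$ so that both limiting angles are obtuse. This case occurs exactly when $\rho(\gamma)$ is loxodromic and the flag of the vertex is its repelling flag. Turning around the vertex in the other direction replaces $\gamma$ by $\gamma^{-1}$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:tiling}}

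Let $q\in\overline{\mathcal D_T}$. By \eqref{eq:domain} and Lemma \ref{lemma:angles}, $\theta_c(q)\le\pi$ for every crossing $c$ that points away from $T$, and the inequality is strict unless $c$ is a side of $T$. If also $q\in\overline{\mathcal D_{T'}}$, the crossing $c$ that enters $T'$ from the direction of $T$ has $\theta_c(q)\ge\pi$. So $T$ and $T'$ are adjacent and $q\in\mathcal W_c$. This proves the first assertion.

If some vertex is open, take the ray and the point $q$ of Lemma \ref{lemma:rays}. For any $T$, the crossing $c_n$ points away from $T$ when $n$ is large, and $\theta_{c_n}(q)>\pi$. Thus $q\notin\overline{\mathcal D_T}$.

Suppose that no vertex is open. Fix a triangle $T_0$ and a compact set $K\subset\XX$. Let $\mathcal C_K$ be the set of crossings $c$ that point away from $T_0$ and satisfy $K\cap\{\theta_c\ge\pi\}\neq\emptyset$. If it were infinite, K\"onig's lemma would give a ray in $\mathcal C_K$. The nested compact sets $K\cap\{\theta_{c_n}\ge\pi\}$ would then have a common point, contradicting Lemma \ref{lemma:rays}. So $\mathcal C_K$ is finite. If $\overline{\mathcal D_T}$ meets $K$ and $T\ne T_0$, then $T$ lies ahead of a crossing of $\mathcal C_K$. This proves local finiteness.

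Finally, take $K=\{q\}$. If $\mathcal C_K$ is empty, then $q\in\mathcal D_{T_0}$. Otherwise choose $c\in\mathcal C_K$ with $cL,cR\notin\mathcal C_K$. Then $q\in\overline{\mathcal D_T}$ for the triangle $T$ ahead of $c$. \qed

\section{A universal bound for the critical exponent}\label{sec:bound}

This section proves our main inequality.

\begin{thm}\label{thm:bound}
Let $\tau\ge1$. If no triangle of a positive framed representation $\rho$ has triple ratio in $(1/\tau,\tau)$, then $h_H(\rho)\le\frac12+\frac1{1+a(\tau)}$.
\end{thm}

The other inequalities of Theorem \ref{intro:bound} follow from \eqref{eq:lengths} and $a(\tau)>\tau^{1/4}/\sqrt2$. Until the last paragraph of the section we assume $\tau>1$, and we put
$$a=a(\tau),\qquad b=a+\sqrt{a^2-1},\qquad\eps=\frac2{1+a}\in(0,1),\qquad s=\frac{1+\eps}2.$$
We will show that the Poincar\'e series converges at $s$.

\subsection{A random product of $2\times2$ matrices}

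Let $\xi$ be a random variable on $(1/b,b)$ with density proportional to
$$\big((b-\xi)(\xi-1/b)\big)^{s-1}=(2a\xi-\xi^2-1)^{s-1}.$$
For a polynomial $Q(\xi)=Q_0+Q_1\xi+Q_2\xi^2$, put $\mathcal L(Q)=Q_0+aQ_1+Q_2$.

\begin{lemma}\label{lemma:beta}
If $Q\neq0$ has nonnegative coefficients and $Q_1^2\ge4Q_0Q_2$, then
$$\mathcal L(Q)^{-s}\le\EE\,Q(\xi)^{-s}.$$
Equality holds when $Q_1^2=4Q_0Q_2$.
\end{lemma}

\begin{proof}
Substitute $\xi=(bu+1/b)/(1+u)$. The law of $u\in(0,\infty)$ is proportional to $u^{s-1}(1+u)^{-2s}du$, and
$$(1+u)^2Q(\xi)=Q(b)u^2+2\mathcal L(Q)u+Q(1/b).$$
Taking a translate of $\log u$ as the variable, we get
$$\EE\,Q(\xi)^{-s}=\frac{\int_\RR\big(\sqrt{Q(b)Q(1/b)}\cosh y+\mathcal L(Q)\big)^{-s}dy}{\int_\RR(\cosh y+1)^{-s}dy}.$$
The lemma follows, since $\mathcal L(Q)^2-Q(b)Q(1/b)=(a^2-1)(Q_1^2-4Q_0Q_2)$.
\end{proof}

The equality case is the classical beta integral known as Feynman's parametrization. It gives
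\begin{equation}\label{eq:k}
k(x):=\EE\,(x+\xi)^{-2s}=(x^2+2ax+1)^{-s}\qquad(x\ge0).
\end{equation}

Let $\xi_1,\xi_2,\dots$ be independent copies of $\xi$, and put
$$u_L(\xi)=\begin{pmatrix}1&\xi\\0&1\end{pmatrix},\quad u_R(\xi)=\begin{pmatrix}1&0\\\xi&1\end{pmatrix},\quad\delta(c)=\begin{pmatrix}z(c)&0\\0&z(c)^{-1}\end{pmatrix}.$$
We call the $\delta(c)$ the \emph{shears}. For a crossing $c$ and a word $w=w_1\cdots w_n$, write $c_j=cw_1\cdots w_j$ and
$$M_{c,w}=u_{w_1}(\xi_1)\delta(c_1)\cdots u_{w_n}(\xi_n)\delta(c_n),\qquad M_w=u_{w_1}(\xi_1)\cdots u_{w_n}(\xi_n).$$
We denote by $|M|$ the sum of the entries of $M$.

\begin{prop}\label{prop:random}
For all $c$ and $w$, we have $e^{-s\,d_H(g_c^{-1}g_{cw})}\le4^s\,\EE\,|M_{c,w}|^{-2s}$.
\end{prop}

\begin{proof}
For $v\in\RR^2$ let $\nu(v)=(v_1^2,\sqrt2v_1v_2,v_2^2)^T$. Write $\widehat D_j=\widehat D_{c_{j-1},w_j}$, and consider the binary quadratic forms
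$$B_j(v)=\omega^TA_{w_1}(a)\widehat D_1\cdots A_{w_j}(a)\widehat D_j\,\nu(v),\qquad B_0(v)=(v_1+v_2)^2.$$
By hypothesis, $a(m(c')^2)\ge a$ for every crossing $c'$. So Lemmas \ref{lemma:monodromy} and \ref{lemma:mean}, together with \eqref{eq:hats}, give
$$B_n(1,1)\le4e^{d_H(g_c^{-1}g_{cw})}.$$

Applying $\mathcal L$ to each coordinate, we find $\mathcal L(\nu(u_X(\xi)v))=A_X(a)\nu(v)$. Also $\nu(\delta(c_j)v)=\widehat D_j\nu(v)$. Hence
\begin{equation}\label{eq:recursion}
B_j(v)=\mathcal L\big(B_{j-1}(u_{w_j}(\xi)\delta(c_j)v)\big).
\end{equation}
We claim that every $B_j$ has nonnegative discriminant. Write a form as $\alpha v_1^2+2\beta v_1v_2+\gamma v_2^2$. Composing with $u_L(\xi)$ and applying $\mathcal L$ replaces $(\alpha,\beta,\gamma)$ by $(\alpha,\beta+a\alpha,\gamma+2a\beta+\alpha)$. This increases $\beta^2-\alpha\gamma$ by $(a^2-1)\alpha^2$. The letter $R$ is symmetric, and the shears preserve the discriminant. The claim follows.

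Thus $B_{j-1}$ is a product of two linear forms with positive coefficients. For $v\in(0,\infty)^2$, Lemma \ref{lemma:beta} therefore applies to \eqref{eq:recursion} and yields
$$B_j(v)^{-s}\le\EE\,B_{j-1}(u_{w_j}(\xi_j)\delta(c_j)v)^{-s}.$$
By induction, $B_n(1,1)^{-s}\le\EE\,|M_{c,w}|^{-2s}$.
\end{proof}

\subsection{Removing the shears}

Shears can make an individual word much shorter, so we compare whole series. Let $\mathcal C$ be the finite set of $\pi_1(S)$-orbits of crossings, and put
$$Z=\sum_w\EE\,|M_w|^{-2s},$$
where $w$ runs over all words, including the empty one.

\begin{prop}\label{prop:shears}
If $Z<\infty$, then $\sum_{c\in\mathcal C}\sum_w\EE\,|M_{c,w}|^{-2s}\le2Z\cdot\#\mathcal C$.
\end{prop}

\begin{proof}
Let $\mathcal H$ be the real Hilbert space $L^2\big((0,\infty),\lambda^{2s-1}d\lambda/\Gamma(2s)\big)$. For $v\in(0,\infty)^2$ put $\chi_v(\lambda)=v_2^{-2s}e^{-\lambda v_1/v_2}$. These vectors span a dense subspace, by the uniqueness theorem for Laplace transforms, and
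$$\langle\chi_v,\chi_{v'}\rangle=(v_1v_2'+v_2v_1')^{-2s}.$$
The right-hand side is invariant under shears and under the exchange of the two coordinates. Hence there are orthogonal operators $O_c$ and $O$ with $O_c\chi_v=\chi_{\delta(c)v}$ and $O\chi_{(v_1,v_2)}=\chi_{(v_2,v_1)}$. Let $\Phi_L$ be multiplication by $\EE\,e^{-\lambda\xi}$, and let $\Phi_R=O\Phi_LO^{-1}$. Both are bounded, self-adjoint and nonnegative, and
$$\Phi_X\chi_v=\EE\,\chi_{u_X(\xi)v}.$$
The operator $\Phi=\Phi_L+\Phi_R$ satisfies $\langle\Phi^n\chi_v,\chi_v\rangle\le\min(v_1,v_2)^{-4s}Z$ for all $n$. So the spectral measure of every $\chi_v$ is supported in $[0,1]$, and therefore $0\le\Phi\le1$.

Let $\Phi$ act coordinatewise on $\mathcal H^{\mathcal C}$, and define
$$(\mathcal Tf)(c)=\Phi_L\tilde f(cL)+\Phi_R\tilde f(cR),\qquad\text{where }\tilde f(c)=O_cf(c).$$
Here we use that a shear depends only on the crossing reached, and not on the letter used to reach it. The maps $c\mapsto cL$ and $c\mapsto cR$ permute $\mathcal C$, so the Cauchy--Schwarz inequality gives
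$$|\langle\mathcal Tf,g\rangle|\le\sum_{c,X}\|\Phi_X^{1/2}\tilde f(cX)\|\,\|\Phi_X^{1/2}g(c)\|\le\langle\Phi\tilde f,\tilde f\rangle^{1/2}\langle\Phi g,g\rangle^{1/2}.$$
Since $\langle\Phi\tilde f,\tilde f\rangle\le\|f\|^2$, we conclude that $\|\mathcal T^*g\|^2\le\langle\Phi g,g\rangle\le\|g\|^2$.

Let $f$ be the constant function with value $\chi_{(1,1)}$. Then
$$\langle\mathcal T^nf,f\rangle=\sum_{c}\sum_{|w|=n}\EE\,|M_{c,w}|^{-2s},\qquad\sum_n\langle\Phi^nf,f\rangle=Z\cdot\#\mathcal C.$$
For $0<t<1$ put $g=(1-t\mathcal T^*)^{-1}f$. Then $\|g-f\|^2=t^2\|\mathcal T^*g\|^2\le t\langle\Phi g,g\rangle$, which implies $\langle(1-t\Phi)g,g\rangle\le2\langle g,f\rangle$. It follows that
$$\langle g,f\rangle^2\le\langle(1-t\Phi)g,g\rangle\,\langle(1-t\Phi)^{-1}f,f\rangle\le2\langle g,f\rangle\,Z\cdot\#\mathcal C.$$
As $\langle g,f\rangle=\sum_nt^n\langle\mathcal T^nf,f\rangle$, letting $t\to1$ finishes the proof.
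\end{proof}

\subsection{A supersolution}

It remains to bound the series without shears. This is where the value of $\eps$ is used.

\begin{prop}\label{prop:Z}
The series $Z$ converges.
\end{prop}

The proof rests on the following inequality.

\begin{lemma}\label{lemma:Psi}
For every $x\ge0$,
$$\Psi(x):=(1+x)^{-\eps}-\EE\,(x+\xi)^{-\eps}-\eps(a-1)\,\EE\,(x+\xi_1+\xi_2)^{-2s}>0.$$
\end{lemma}

\begin{proof}
We begin with $x=0$. Write $\xi=e^{2v}$ and $a=\cosh2v_0$, with $v_0>0$. The law of $v$ is $e^{2sv}\mu(v)\,dv$, where $\mu$ is a multiple of $(a-\cosh2v)^{s-1}$ on $(-v_0,v_0)$. The function $\mu$ is even and increases with $|v|$. Using first its symmetry and then Chebyshev's integral inequality, we get
\begin{align*}
1-\EE\,\xi^{-\eps}&=2\int\sinh(v)\sinh(\eps v)\,\mu\ \ge\ 2\eps\int v\sinh(v)\,\mu\\
&\ge2\eps\Big(\cosh v_0-\frac{\sinh v_0}{v_0}\Big)\int\mu\ \ge\ \frac{4\eps}3(\cosh v_0-1)\int\mu.
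\end{align*}
The last step is a comparison of Taylor coefficients. On the other hand, by \eqref{eq:k},
$$\EE\,(\xi_1+\xi_2)^{-2s}=\EE\,k(\xi)=\int(2a+2\cosh2v)^{-s}\mu\le(2\cosh v_0)^{-2s}\int\mu.$$
Put $y=1/\cosh v_0\in(0,1)$. Then $\eps=y^2$ and
$$(a-1)(2\cosh v_0)^{-2s}=(\cosh v_0-1)(1+y)(2/y)^{-y^2}.$$
So $\Psi(0)>0$ follows from
$$(2/y)^{y^2}\ge1+y^2\log2>1+\tfrac9{16}y^2=\tfrac34(1+y)+\big(\tfrac34y-\tfrac12\big)^2.$$

We now pass to general $x$. Let $p$ be the density of $\xi_1+\xi_2$. Then
$$\Psi(x)=\eps\int_0^\infty\frac{\varphi(y)\,dy}{(x+y)^{2s}},\qquad\varphi(y)=\mathbb P(\xi>y)-\mathbf 1_{y<1}-(a-1)p(y).$$
The function $\varphi$ is supported in $[1/b,2b]$, and $\int\varphi=0$ because $\EE\,\xi=a$. For $0<u<1$, the value $p(2/b+(b-1/b)u)$ is a constant multiple of
$$u^{2s-1}\int_0^1\big(t(1-t)(1-tu)(1-(1-t)u)\big)^{s-1}dt.$$
This increases with $u$, since $\frac12<s<1$. So $p$ is nondecreasing on $(0,2a)$, and $\varphi$ is decreasing on $(1,b)$. Outside $[1,b]$ we have $\varphi\le0$.

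The primitive $I(y)=\int_0^y\varphi$ is therefore first nonincreasing, then nondecreasing, and then nonincreasing with final value $0$. Hence there is $y_0>0$ with $I\le0$ on $(0,y_0]$ and $I\ge0$ on $[y_0,\infty)$. As $y/(x+y)$ is nondecreasing in $y$, integration by parts gives
$$\Psi(x)=2s\eps\int_0^\infty\frac{I(y)}{y^{2s+1}}\Big(\frac y{x+y}\Big)^{2s+1}dy\ge\Big(\frac{y_0}{x+y_0}\Big)^{2s+1}\Psi(0)>0.$$
This proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Z}]
Identify a function $f$ on $(0,\infty)$ with the homogeneous function $v_2^{-2s}f(v_1/v_2)$ on $(0,\infty)^2$. Exchanging the coordinates corresponds to $f^\vee(x)=x^{-2s}f(1/x)$. Let $\mathcal P$ be the operator that composes with $u_L(\xi)$ and with $u_R(\xi)$, adds the results, and takes the expectation. Then
$$Z=\sum_{n\ge0}(\mathcal P^nf_0)(1),\qquad f_0(x)=(1+x)^{-2s}.$$
If $f=f^\vee$, then $\mathcal Pf=\mathcal Qf+(\mathcal Qf)^\vee$, where $\mathcal Qf(x)=\EE\,f(x+\xi)$.

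Take $\psi(x)=(1+x)^{-\eps}+(1-\eps)k(x)$ and $f=\psi+\psi^\vee$. By \eqref{eq:k} we have $k^\vee=k$, so Bernoulli's inequality gives
\begin{align*}
f(x)&=x^{-\eps}(1+1/x)^{1-\eps}+2(1-\eps)k(x)\\
&\le x^{-\eps}+(1-\eps)x^{-2s}+2(1-\eps)k(x).
\end{align*}
Apply $\mathcal Q$, and use \eqref{eq:k} and the identity $2(1-\eps)=\eps(a-1)$. The result is $\psi-\mathcal Qf\ge\Psi$. By Lemma \ref{lemma:Psi}, $\kappa=\min_{[0,1]}\Psi$ is positive, and
$$f-\mathcal Pf\ge\Psi+\Psi^\vee\ge\kappa\max(1,x)^{-2s}\ge\kappa f_0.$$
Since $\mathcal P$ preserves nonnegative functions, applying $\mathcal P^n$ and summing over $n$ yields $\kappa Z\le f(1)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:bound}}

Fix a triangle $T_0$. For $\gamma\ne1$, the path from $T_0$ to $\gamma T_0$ in the dual tree starts with one of the three crossings $c$ that leave $T_0$. It ends with a crossing $cw=\gamma c'$, where $c'$ enters $T_0$. The pair $(c,w)$ determines $\gamma$, and $\rho(\gamma)=g_{cw}g_{c'}^{-1}$. So $d_H(\rho(\gamma))$ differs from $d_H(g_c^{-1}g_{cw})$ by a bounded amount. Propositions \ref{prop:random}, \ref{prop:shears} and \ref{prop:Z} show that $\sum_\gamma e^{-s\,d_H(\rho(\gamma))}$ converges.

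If $\tau=1$, take instead $\xi\equiv1$ and any $s>1$. Lemma \ref{lemma:beta} becomes a trivial equality, so Propositions \ref{prop:random} and \ref{prop:shears} still hold. The vectors $M_w(1,1)^T$ run once through the pairs of coprime positive integers. Hence $Z<\infty$, and $h_H(\rho)\le1$. \qed

\section{Application to the ideal triangle reflection group}\label{sec:reflection}

The group $W_3$ is generated by the reflections in the sides of a triangle $T_0$ of the Farey tessellation. Place at the vertices of $T_0$ a triple of flags with triple ratio $\tau$. The representation $\rho_\tau$ sends the reflection in a side to $\sigma=\diag(-1,1,-1)$, written in any basis in which the flags at the ends of that side are $F_\pm$ \cite[Section 4.1]{LL26b}. We will show:

\begin{thm}\label{thm:reflection}
The function $h(\tau)=h_H(\rho_\tau)$ has the following properties.
\begin{enumerate}
\item $h(\tau)=\frac12+(a+2\log a+O(1))^{-1}$ as $\tau\to\infty$.
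\item $h$ is strictly decreasing on $[1,\infty)$.
\item $h_\XX(\rho_\tau)=h(\tau)$.
\end{enumerate}
\end{thm}

The second form of the expansion in Theorem \ref{intro:reflection} follows from (1), because $a=\tau^{1/4}/\sqrt2+O(\tau^{-3/4})$. From now on $s$ is a free variable.

\subsection{The matrices of $\rho_\tau$}\label{subsec:W3}

Since $\sigma$ fixes $F_\pm$, the three flags extend equivariantly to all Farey vertices. At each crossing, $\sigma$ exchanges the flags ahead and behind, so the framing is positive. Applying $\sigma$ to \eqref{eq:behind} we find, with $m=m(c)$,
$$m(cL)=m(cR)=1/m,\qquad D_{c,L}=\mathrm{Id},\qquad D_{c,R}=E_m^{-4},$$
where $E_m=m^{-1/6}\diag(1,\sqrt m,1)$. Let $J$ be the permutation matrix that exchanges $e_1$ and $e_3$. In the bases $g_cE_{m(c)}^{-1}$, the two turns are given by
\begin{gather*}
L_m=E_mU_mE_m=m^{-1/3}\begin{pmatrix}1&\sqrt{1+m^2}&m\\0&m&\sqrt{1+m^2}\\0&0&1\end{pmatrix},\\
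R_m=E_mV_mE_m^{-3}=JL_{1/m}J.
\end{gather*}
For a word $w$ and $m=e^t$, let $G_t(w)$ be the product obtained by giving the letters of $w$ the subscripts $m,1/m,m,\dots$ in turn. Then $G_t(w)^*=G_{-t}(w)$. Put
$$N_t(w)=\omega^TG_t(w)\,\omega,\qquad\ell_t(w)=\tfrac12\log\big(N_t(w)N_{-t}(w)\big),$$
and note that $\|G_t(w)\|\le N_t(w)\le4\|G_t(w)\|$.

The nontrivial elements $\gamma\in W_3$ correspond bijectively to the pairs $(c,w)$ such that $c$ leaves $T_0$ and $cw$ enters $\gamma T_0$. The matrix $\rho_\tau(\gamma)^{-1}g_{cw}$ is determined by an ordering of the vertices of $T_0$, so it lies in a finite set. Consequently both exponents of $\rho_\tau$ are those of the family of matrices $G_t(w)$, where $t=\frac12|\log\tau|$. In particular, $h(\tau)$ is the abscissa of convergence of $\sum_we^{-s\ell_t(w)}$. By Lemma \ref{lemma:mean} and \eqref{eq:hats},
\begin{equation}\label{eq:P}
e^{\ell_t(w)}\ge P_w(a):=\omega^TA_{w_1}(a)\cdots A_{w_n}(a)\,\omega,\qquad a=\sqrt{\cosh t},
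\end{equation}
with equality at $t=0$.

A \emph{run} of $w$ is a maximal block of equal letters. It is \emph{short} if it has one letter, and \emph{long} otherwise. We write $C(w)$ for the number of runs.

\subsection{The rate of convergence}

\begin{prop}\label{prop:zeta}
For $\tau\ge1$, the exponent $h=h(\tau)$ satisfies $h>\frac12$ and
$$2\zeta(2h)-5\le a^{2h}\le2\zeta(2h)+1.$$
\end{prop}

\begin{proof}
A word is determined by its first letter, the lengths $n_1,\dots,n_k$ of its long runs, and the numbers $j_0,\dots,j_k\ge0$ of short runs before, between and after them.

For the left inequality, consider the words that begin with $L$ and have $k\geq1$, $j_0=j_k=0$ and all $j_i\le1$. Up to bounded factors at both ends, $G_t(w)$ equals $\mathcal U_1Y_1\mathcal U_2\cdots Y_{k-1}\mathcal U_k$. Here $\mathcal U_i$ is an alternating product of $n_i$ matrices $U_m$ and $U_{1/m}$. Each $Y_i$ is, for some $\mu=m^{\pm1}$, one of
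$$W_\mu=E_\mu JE_\mu=\mu^{-\frac13}\begin{pmatrix}0&0&1\\0&\mu&0\\1&0&0\end{pmatrix},\quad W_\mu U_\mu W_\mu=\mu^{\frac13}\begin{pmatrix}1/\mu&0&0\\r&\mu&0\\1&r&1/\mu\end{pmatrix}.$$
The scalars $\mu^{\pm1/3}$ are inverted when $t$ changes sign, so they cancel in $\ell_t$. Without them, both matrices are bounded entrywise by $\eta(J\eta)^T$, where $\eta=(r^2,r,1)^T$.

An alternating product $\mathcal U$ of length $n$ is unitriangular, with $\mathcal U_{12}=\mathcal U_{23}=nr$ and $\mathcal U_{13}\le\frac{n+1}2r^2+\binom n2r^2$. As $r^2=2a^2$,
$$(J\eta)^T\mathcal U\eta\le a^2(n^2+4n+7)\le a^2(n+3)^2.$$
Thus $e^{\ell_t(w)}\le K\prod_ia^2(n_i+3)^2$, with $K$ independent of $w$. There are $2^{k-1}$ such words for each $(n_1,\dots,n_k)$. So convergence of the series at $s$ forces
$$2\sum_{n\ge5}n^{-2s}<a^{2s}.$$
Letting $s$ decrease to $h$ gives $h>\frac12$ and the left inequality.

For the right inequality we may assume $a>1$, and we use \eqref{eq:P}. Group consecutive short runs in pairs, leaving at most one unpaired in each string. In the expansion of $P_w(a)$, keep only the sequences of indices that go from $1$ to $3$ along each run of $L$ and from $3$ to $1$ along each run of $R$, except that no condition is imposed in the middle of a pair. We have
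\begin{gather*}
(A_L^n)_{13}=(A_R^n)_{31}=n+a^2n(n-1),\\
(A_LA_R)_{11}=(A_RA_L)_{33}=2+2a^2.
\end{gather*}
Hence $P_w(a)\ge\prod_ia^2(n_i-1)^2\prod_ia^{2\lfloor j_i/2\rfloor}$. With $\beta=\sum_{j\ge0}a^{-2s\lfloor j/2\rfloor}=2/(1-a^{-2s})$, this gives
$$\sum_we^{-s\ell_t(w)}\le2\sum_{k\ge0}\beta^{k+1}\big(a^{-2s}\zeta(2s)\big)^k\qquad(s>\tfrac12).$$
The right-hand side converges if $a^{2s}>2\zeta(2s)+1$. This is an open condition on $s$, so it fails at $s=h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reflection}(1)]
Put $x=2h(\tau)-1$. Theorem \ref{thm:bound}, applied to the orientation-preserving subgroup of $W_3$, gives $x\le2/a$. Since $\zeta(1+x)=1/x+O(1)$, Proposition \ref{prop:zeta} yields
$$2/x=a^{1+x}+O(1)=a+ax\log a+O(1).$$
This first shows that $ax=2+O(a^{-1}\log a)$, and then that $2/x=a+2\log a+O(1)$.
\end{proof}

\subsection{Strict monotonicity}\label{subsec:monotone}

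The key point is that increasing the triple ratio adds a definite amount of length for each run.

\begin{lemma}\label{lemma:gain}
If $0\le t<t'$, there is $\kappa>0$ such that $\ell_{t'}(w)\ge\ell_t(w)+\kappa\,(C(w)-1)$ for all $w$.
\end{lemma}

\begin{proof}
The nonzero entries of $L_{m^{\pm1}}$ and $R_{m^{\pm1}}$ are log-convex functions of $\log m$. Sums and products preserve log-convexity, so $\ell_t(w)$ is convex in $t$. With $a'=\sqrt{\cosh t'}$, it follows from \eqref{eq:P} that
$$\frac{\ell_{t'}(w)-\ell_t(w)}{1-t/t'}\ge\ell_{t'}(w)-\ell_0(w)\ge\log\frac{P_w(a')}{P_w(1)}\ge\frac{P_w'(1)}{P_w(1)}\log a'.$$
The last step holds because the polynomial $P_w$ has nonnegative coefficients. It now suffices to show that $P_w'(1)/P_w(1)\ge\frac29(C(w)-1)$.

Regard $p=|u_{w_1}(\xi_1)\cdots u_{w_n}(\xi_n)|$ as a polynomial, affine in each $\xi_i$. As in \eqref{eq:recursion}, $P_w(a)$ is obtained from $p^2$ by applying $\mathcal L$ in each variable. Therefore
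$$\frac{P_w'(1)}{P_w(1)}=\sum_i2p_i(1-p_i),\qquad p_i=\frac{\partial\log p}{\partial\xi_i}(1,\dots,1).$$
Consider a run of $n$ letters $L$, the other case being symmetric. Set all variables outside the run equal to $1$. Let $\alpha$ be the row vector $(1,1)$ multiplied by the matrices before the run, and let $\beta$ be the product of the matrices after the run applied to $(1,1)^T$. Then
$$p=\alpha_1\beta_2\Big(x+y+\sum_{i\in\text{run}}\xi_i\Big),\qquad x=\alpha_2/\alpha_1,\quad y=\beta_1/\beta_2.$$
The neighboring letters, if any, are $R$, so $x,y\in(0,1]$. If the next run is short, then $y=1/(1+y')\ge\frac12$, where $y'$ is the corresponding number for that run.

The run contributes $2n(u-1)/u^2$ to the sum, where $u=n+x+y$. This is at least $\frac12$ if $n\ge2$. It is at least $\frac49$ if $n=1$ and the next run is short, since then $\frac32\le u\le3$. So any two consecutive runs contribute at least $\frac49$, as required.
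\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reflection}(2)]
Let $1\le\tau<\tau'$ correspond to $t<t'$. By Proposition \ref{prop:zeta} we can choose $y$ with $\frac12<y<h(\tau)$. If the runs of $w$ have lengths $n_i$, then $e^{\ell_t(w)}\ge P_w(1)\ge\prod_in_i^2$. So for $x>\log\zeta(2y)$,
$$\sum_we^{-y\ell_t(w)-xC(w)}\le1+2\sum_{k\ge1}\big(e^{-x}\zeta(2y)\big)^k<\infty.$$
Fix such an $x$, and choose $\theta\in(0,1)$ with $\theta x\le\kappa/2$. Given $s_1>h(\tau)$, put $s=(1-\theta)s_1+\theta y>\frac12$. By Lemma \ref{lemma:gain} and H\"older's inequality,
$$\sum_we^{-s\ell_{t'}(w)}\le e^{s\kappa}\Big(\sum_we^{-s_1\ell_t(w)}\Big)^{1-\theta}\Big(\sum_we^{-y\ell_t(w)-xC(w)}\Big)^\theta<\infty.$$
Letting $s_1$ decrease to $h(\tau)$ gives $h(\tau')\le(1-\theta)h(\tau)+\theta y<h(\tau)$.
\end{proof}

\subsection{The exponent in the symmetric space}

\begin{proof}[Proof of Theorem \ref{thm:reflection}(3)]
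If $t=0$, then $G_0(w)^*=G_0(w)$, so equality holds throughout \eqref{eq:lengths}. Let $t>0$ and $0<s<h(\tau)$. For arbitrarily large $\Lambda$ there are at least $e^{s\Lambda}$ nonempty words with $\ell_t(w)\le\Lambda$. They satisfy $0\le\log N_{\pm t}(w)\le2\Lambda$, and $C(w)=O(\Lambda)$ by Lemma \ref{lemma:gain}. So there is a set $\Omega$ of at least $e^{s\Lambda}/O(\Lambda^3)$ of these words on which $C$, $\lfloor\log N_t\rfloor$ and $\lfloor\log N_{-t}\rfloor$ are constant.

Given $w,w'\in\Omega$, let $X$ be the letter different from the last letter of $w$. Let $w''=w'$ if $wX$ has odd length. Otherwise let $w''$ be $w'$ with $L$ and $R$ exchanged. In $G_{\pm t}(wXw'')$, the part coming from $w''$ is $G_{\mp t}(w')$ or its conjugate by $J$. Hence
$$\|G_{\pm t}(wXw'')\|\le KN_{\pm t}(w)N_{\mp t}(w')\le Ke^{2\Lambda+1},$$
where $K$ depends only on $t$. By \eqref{eq:lengths}, $G_t(wXw'')$ moves $o$ by at most $2\Lambda+O(1)$. The word $wXw''$ determines $(w,w')$, because $C(w)$ is known. This produces $(\#\Omega)^2$ words within that distance, and so $h_\XX(\rho_\tau)\ge s$. The inequality $h_\XX(\rho_\tau)\le h(\tau)$ follows from \eqref{eq:lengths}.
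\end{proof}

\subsection{Sharpness of the universal bound}

\begin{coro}\label{coro:sharp}
Every surface $S$ as above has an ideal triangulation with the following property. For each $\tau\ge1$ there is a positive framed representation $\rho$ with unipotent peripheral holonomy, all triple ratios equal to $\tau^{\pm1}$, and $h_\XX(\rho)=h_H(\rho)=h(\tau)$. In particular, its exponents are $\frac12+(\sqrt2+o(1))\tau^{-1/4}$ as $\tau\to\infty$.
\end{coro}

\begin{proof}
We first find a triangulation whose triangles can be colored with two colors, so that adjacent triangles have different colors. For the sphere with three punctures, double a triangle. For genus $g\ge1$ and one puncture, identify the opposite sides of a $4g$-gon, and use a centrally symmetric triangulation that contains a long diagonal. The central symmetry exchanges the two colors of the polygon, so identified sides border triangles of different colors. To add a puncture, open an edge into a bigon and join a new central vertex to its two corners.

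Now $\pi_1(S)$ acts on $\widetilde\Delta$, a copy of the Farey tessellation, preserving orientation and colors. It is therefore a subgroup of finite index of $W_3\rtimes\mathbb Z/3$, where $\mathbb Z/3$ rotates $T_0$. The triple ratio is invariant under cyclic permutations, so $\rho_\tau$ extends to this group, and its framing remains equivariant. Restrict the extension to $\pi_1(S)$. By Section \ref{subsec:W3}, peripheral elements are sent to conjugates of powers of the unipotent matrices $U_mU_{1/m}$. Theorem \ref{thm:reflection} gives the exponents.
\end{proof}

\end{document}
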